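\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\LL}{\mathcal{L}_{\lambda,\mu}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the gradient estimates for the Lam\'e system with
partially infinite coefficients in dimensions greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bao, Li and Li that the gradient of the
elastic displacement between two rigid convex inclusions at distance $\epsilon$
is $O((\epsilon|\ln\epsilon|)^{-1})$ in dimension three and $O(\epsilon^{-1})$
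in higher dimensions. Their pointwise estimates are included. One weighted
energy inequality replaces the iteration in the narrow region, and one
orthogonality relation replaces the linear system for the rigid displacements.
\end{abstract}

\section{Introduction and main results}

In this paper, we give a short proof of the upper bounds of Bao, Li and Li
\cite{bll2} for the gradient of a solution of the Lam\'e system with two nearly
touching rigid inclusions. The question goes back to the computations of
Babu\v{s}ka, Andersson, Smith and Levin \cite{ba} on damage in fiber composites.
When the inclusions have finite, positive stiffness, the gradient stays bounded
as their distance $\epsilon$ tends to zero. This is due to Li and Vogelius
\cite{lv} for equations and to Li and Nirenberg \cite{ln} for systems.

For infinite coefficients the gradient may blow up. In the scalar problem the
optimal rates are $\epsilon^{-1/2}$, $(\epsilon|\ln\epsilon|)^{-1}$ and
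$\epsilon^{-1}$ in dimensions $d=2$, $d=3$ and $d\ge4$; see Bao, Li and Yin
\cite{bly} and the references there. The maximum principle, on which the scalar
proofs rely, is not available for the Lam\'e system. Bao, Li and Li
\cite{bll,bll2} obtained the same upper bounds for this system by iterating
local energy estimates, a technique that appears in \cite{llby}. Lower bounds
were proved by Kang and Yu \cite{ky} for $d=2$ and by Li \cite{li} for $d=2,3$.
For general data in a narrow region, less regular inclusions, asymptotics and
higher derivatives, see \cite{jlx}, \cite{cl}, \cite{lx} and \cite{dltz},
respectively.

We work in the setting of \cite{bll2}. Let $d\ge3$, let $\Omega\subset\R^d$ be a
bounded open set with $C^2$ boundary, and let $D_1,D_2$ be convex open sets with
$C^{2,\gamma}$ boundaries, $0<\gamma<1$, such that
\begin{equation}\label{omega}
\begin{array}{l}
\overline D_1,\overline D_2\subset\Omega,\qquad
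\dist(D_1\cup D_2,\partial\Omega)>\kappa_1>0,\qquad
\epsilon:=\dist(D_1,D_2)>0,\\[2pt]
\text{all principal curvatures of $\partial D_1$ and $\partial D_2$ are at least
$\kappa_0>0$.}
\end{array}
\end{equation}
Let $P_i\in\partial D_i$ be the points with $|P_1-P_2|=\epsilon$, and let
$\overline{P_1P_2}$ be the segment between them. The matrix occupies
$\tOm:=\Omega\setminus\overline{D_1\cup D_2}$, and its Lam\'e constants satisfy
\begin{equation}\label{lame}
\delta_0\le\mu\le\frac1{\delta_0},\qquad
\delta_0\le d\lambda+2\mu\le\frac1{\delta_0}
\end{equation}
for some $\delta_0>0$. Write $e(u)=\frac12(\nabla u+(\nabla u)^T)$,
$\mathbb C^0e(u)=\lambda(\nabla\cdot u)I+2\mu e(u)$, and
\[
\LL u:=\nabla\cdot\big(\mathbb C^0e(u)\big)
=\mu\Delta u+(\lambda+\mu)\nabla(\nabla\cdot u).
\]
Let $\Psi$ be the space of rigid displacements, that is, of affine maps
$\R^d\to\R^d$ with skew-symmetric gradient. The problem is
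\begin{equation}\label{main}
\begin{cases}
\LL u=0,&\text{in }\tOm,\\
u|_+=u|_-,&\text{on }\partial D_1\cup\partial D_2,\\
e(u)=0,&\text{in }D_1\cup D_2,\\
\int_{\partial D_i}\big(\mathbb C^0e(u)\big)\vec n\,\big|_+\cdot\psi=0,
&i=1,2,\ \ \psi\in\Psi,\\
u=\varphi,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\vec n$ is the outer unit normal of $D_i$, and $+$ and $-$ mark the traces
from $\tOm$ and from $D_i$.

A constant is called \emph{universal} if it depends only on
$d,\kappa_0,\kappa_1,\delta_0$ and bounds for the $C^2$ norms of
$\partial\Omega$, $\partial D_1$, $\partial D_2$. As usual, these norms are
understood to control the size of the boundary charts and the diameter. The
letter $C$ stands for positive universal constants. The following two theorems
are Theorems 1.1 and 1.2 of \cite{bll2}, together with the pointwise estimates
stated in the remarks after them.

\begin{theorem}\label{thm1}
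Let $d=3$ and $0<\epsilon<1/2$, and assume \eqref{omega} and \eqref{lame}. Let
$u\in H^1(\Omega;\R^3)$ solve \eqref{main} with
$\varphi\in C^2(\partial\Omega;\R^3)$. Then
\begin{equation}\label{sup3}
\|\nabla u\|_{L^\infty(\Omega)}\le\frac{C}{\epsilon|\ln\epsilon|}
\|\varphi\|_{C^2(\partial\Omega)}.
\end{equation}
More precisely, $|\nabla u|\le C\|\varphi\|_{C^2(\partial\Omega)}$ in
$D_1\cup D_2$, and, with $r=\dist(x,\overline{P_1P_2})$,
\begin{equation}\label{point3}
|\nabla u(x)|\le C\left(\frac{1}{|\ln\epsilon|(\epsilon+r^2)}
+\frac{r}{\epsilon+r^2}\right)\|\varphi\|_{C^2(\partial\Omega)},
\qquad x\in\tOm.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge4$, the other hypotheses being those of Theorem \ref{thm1}. Then
\[
\|\nabla u\|_{L^\infty(\Omega)}\le\frac C\epsilon\|\varphi\|_{C^2(\partial\Omega)}.
\]
More precisely, $|\nabla u|\le C\|\varphi\|_{C^2(\partial\Omega)}$ in
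$D_1\cup D_2$, and
$|\nabla u(x)|\le C(\epsilon+r^2)^{-1}\|\varphi\|_{C^2(\partial\Omega)}$ in $\tOm$.
\end{theorem}

\begin{remark}
The proof uses only the $C^2$ regularity of the inclusions. As in \cite{bll2},
strict convexity can be weakened to relative strict convexity; see Remark
\ref{rem_convex}.
\end{remark}

The proof in \cite{bll2} writes $u$, for $d=3$, as a combination of thirteen
solutions of Dirichlet problems. The singular ones are compared with explicit
functions by an iteration, carried out separately for translations and
rotations, and separately inside and outside distance $\sqrt\epsilon$ from
$\overline{P_1P_2}$. The logarithm is then obtained by estimating a $6\times6$
matrix entry by entry and inverting it. Ju, Li and Xu \cite{jlx} treat all
Dirichlet data at once, by the same iteration. Li \cite{li} gives a second
derivation of the logarithm, from a different linear system and the estimates
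of \cite{bll2}. We know of no earlier proof of Theorem \ref{thm1} that avoids
these two steps.

Here $u$ is split into two solutions. Both are estimated, at every point of
$\tOm$, by testing the equation once against an exponential weight. The
logarithm follows from the fact that one of the two solutions is orthogonal to
$u$. We need no second derivatives of comparison functions, no Korn inequality
and no compactness argument. The results we quote are Blaschke's rolling theorem
and the classical gradient estimate near a single smooth boundary.

Several ingredients are borrowed. Proposition \ref{prop_dir} is essentially a
special case of \cite[Theorem 1.1]{jlx}; only its proof is different.
Exponential weights in energy identities are Agmon's device \cite{ag}, and the
decay they express is a form of Saint-Venant's principle \cite{to}. Our weight
comes from inversion, the classical tool for two nearly touching spheres. The
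Poincar\'e inequality across the gap and the lower bound for the energy along
vertical segments are used in \cite{bll2}, and the latter computation goes back
to Keller \cite{ke}. Splitting off the solution that carries the jump between
the inclusions is a standard step; see \cite{bly,kly,li}. In our splitting the
rotations stay in the remainder, so that they never have to be solved for.

The paper is arranged as follows. Section \ref{sec2} sets up the decomposition,
states the key estimates as Proposition \ref{prop_key}, and derives Theorem
\ref{thm1} from them. Sections \ref{sec3} and \ref{sec4} prove that proposition,
and Section \ref{sec5} proves Theorem \ref{thm2}.

\section{Outline of the proof of Theorem \ref{thm1}}\label{sec2}

By linearity we may assume $\|\varphi\|_{C^2(\partial\Omega)}=1$. Write
$x=(x',x_d)$, choose coordinates with $P_1=(0',\epsilon/2)$ and
$P_2=(0',-\epsilon/2)$, and put
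\[
\delta(x):=\epsilon+|x|^2 .
\]
Since $|x|\le\operatorname{diam}\Omega$ in $\Omega$, we have $\delta\le C$ and
$|\nabla\delta|\le C$ there. For $\psi\in\Psi$ let
$\|\psi\|:=|\psi(0)|+|\nabla\psi|$. Functions in $H^1_0$ are extended by zero to
$\R^d$. Every $f\in C^2(\partial\Omega;\R^d)$ is extended to
$\overline\Omega$, by the usual extension and a cutoff, in such a way that
\begin{equation}\label{ext}
f=0\ \text{ in }D_1\cup D_2,\qquad
\|f\|_{C^2(\overline\Omega)}\le C\|f\|_{C^2(\partial\Omega)}.
\end{equation}

The solution $u$ coincides in $D_i$ with some $\psi_i\in\Psi$. Set
\[
a:=\psi_1(0)-\psi_2(0)\in\R^d.
\]
Let $v_1\in H^1_0(\Omega;\R^d)$ be the solution of the Dirichlet problem
\begin{equation}\label{v1}
\LL v_1=0\ \text{ in }\tOm,\qquad v_1=a\ \text{ in }D_1,\qquad
v_1=0\ \text{ in }D_2,
\end{equation}
and write $u=v_1+v_0$. Then $v_0=\varphi$ on $\partial\Omega$, and
\begin{equation}\label{v0}
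\LL v_0=0\ \text{ in }\tOm,\qquad v_0=\psi_1-a\ \text{ in }D_1,\qquad
v_0=\psi_2\ \text{ in }D_2.
\end{equation}
The two rigid displacements in \eqref{v0} agree at the origin.

\begin{prop}\label{prop_key}
Let $d\ge3$, $0<\epsilon<1/2$ and $\|\varphi\|_{C^2(\partial\Omega)}=1$. Then
\begin{gather}
\|\psi_1\|+\|\psi_2\|\le C,\label{key1}\\
|\nabla v_1|\le\frac{C|a|}{\delta},\qquad
|\nabla v_0|\le\frac{C}{\sqrt\delta}\qquad\text{in }\tOm,\label{key2}
\end{gather}
and, if $d=3$,
\begin{equation}\label{key3}
|a|\le\frac{C}{|\ln\epsilon|}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}, assuming Proposition \ref{prop_key}]
The bound in $D_1\cup D_2$ is contained in \eqref{key1}. In $\tOm$ we have
$\delta\ge\epsilon+r^2$, so \eqref{key2} and \eqref{key3} give
\[
|\nabla u|\le\frac{C}{|\ln\epsilon|(\epsilon+r^2)}+\frac{C}{\sqrt{\epsilon+r^2}}.
\]
Since $\sqrt\epsilon\le1/|\ln\epsilon|$, this implies \eqref{sup3}. It also
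implies \eqref{point3}, because
$(\epsilon+r^2)^{-1/2}\le(\sqrt\epsilon+r)/(\epsilon+r^2)$.
\end{proof}

We close this section with a convenient form of the equation. Let
\[
\mathcal A_0:=\{\zeta\in H^1_0(\Omega;\R^d)\ |\ e(\zeta)=0\text{ in }D_1\cup D_2\}.
\]
The weak form of the first and fourth lines of \eqref{main} is
$\int_{\tOm}\mathbb C^0e(u):e(\zeta)=0$ for all $\zeta\in\mathcal A_0$. The
integral may be taken over all of $\Omega$, since $e(\zeta)=0$ in the inclusions.
Moreover,
$\int_\Omega\nabla u:(\nabla\zeta)^T=\int_\Omega(\nabla\cdot u)(\nabla\cdot\zeta)$,
as one sees by integrating by parts twice for $\zeta\in C_c^\infty(\Omega)$ and
using density. Hence
\begin{equation}\label{weak}
Q(u,\zeta):=\int_\Omega\langle\nabla u,\nabla\zeta\rangle\,dx=0,
\qquad\forall~\zeta\in\mathcal A_0,
\end{equation}
where $\langle F,G\rangle:=\mu\,F:G+(\lambda+\mu)\tr F\,\tr G$. By \eqref{lame},
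$\lambda+\mu=\frac1d(d\lambda+2\mu)+\frac{d-2}d\mu$ lies in $(0,1/\delta_0]$.
Thus, for all $d\times d$ matrices $F$ and $G$, symmetric or not,
\begin{equation}\label{coercive}
\langle F,F\rangle\ge\delta_0|F|^2,\qquad|\langle F,G\rangle|\le C|F||G|.
\end{equation}
In the same notation, $\LL v=0$ in $\tOm$ means that $Q(v,\zeta)=0$ for all
$\zeta\in H^1_0(\tOm;\R^d)$. In particular, $v_1$ exists by the Lax--Milgram
theorem.

\section{Gradient estimates for the Dirichlet problem}\label{sec3}

Both estimates in \eqref{key2} will come from the following proposition.

\begin{prop}\label{prop_dir}
Let $\xi_1,\xi_2\in\Psi$, $f\in C^2(\partial\Omega;\R^d)$ and
$M:=\|\xi_1\|+\|\xi_2\|+\|f\|_{C^2(\partial\Omega)}$. Suppose that
$v\in H^1(\Omega;\R^d)$ satisfies
\[
\LL v=0\ \text{ in }\tOm,\qquad v=\xi_i\ \text{ in }D_i\ \ (i=1,2),\qquad
v=f\ \text{ on }\partial\Omega.
\]
Then $|\nabla v|\le Cm$ in $\tOm$, where
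\[
m(x):=\frac{|\xi_1(0)-\xi_2(0)|}{\delta(x)}+\frac{M}{\sqrt{\delta(x)}}.
\]
\end{prop}

\subsection{Preliminaries}

Blaschke's rolling theorem \cite[Section 3.2]{sch} states that a convex body with
$C^2$ boundary and principal curvatures in $[\kappa_0,1/R]$ contains, at each
boundary point, the inner tangent ball of radius $R$, and is contained in the
inner tangent ball of radius $1/\kappa_0$. Hence, for a universal $R\in(0,1/2]$,
\begin{equation}\label{balls}
B_R(P_1+Re_d)\subset D_1\subset B_{1/\kappa_0}(P_1+e_d/\kappa_0),
\end{equation}
and the same holds for $D_2$ with $P_2$ and $-e_d$ in place of $P_1$ and $e_d$.
Define
\[
h(x'):=\frac\epsilon2+\frac{|x'|^2}R,\qquad
N:=\{x\ |\ |x'|<R,\ |x_d|<h(x')\},
\]
and note that $h(x')\le C\delta(x)$. Let $r_0(x)$, $r_1(x)$, $r_2(x)$ be the
distances from $x$ to $\partial\Omega$, $D_1$, $D_2$.

\begin{lemma}\label{lem_geo}
{\rm(i)} If $0<|x'|<R$, then $(x',h(x'))\in D_1$ and $(x',-h(x'))\in D_2$.
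Moreover, $\delta\ge R^2$ in $\tOm\setminus N$.

{\rm(ii)} There is a universal $c_0>0$ such that $r_j+r_k\ge c_0\delta$ in
$\Omega$ for $0\le j<k\le2$.
\end{lemma}

\begin{proof}
(i) If $t>0$ and $|x'|^2/R\le t<R$, then $|x'|^2+t^2<2Rt$, so
$(x',\epsilon/2+t)$ lies in the smaller ball in \eqref{balls}. Together with the
same statement for $D_2$, this gives the first assertion and shows that
$\tOm\cap B_R(0)\subset N$.

(ii) For $j=0$ we have $r_0+r_k\ge\kappa_1\ge\delta/C$. For $j=1$, let
$y\in\overline D_1$ and $\tilde y\in\overline D_2$ be the points nearest to $x$.
The larger balls give $y_d\ge\frac\epsilon2+\frac{\kappa_0}2|y-P_1|^2$ and
$\tilde y_d\le-\frac\epsilon2$. Therefore
\begin{equation}\label{sep}
r_1(x)+r_2(x)\ge|y-\tilde y|\ge\epsilon+\frac{\kappa_0}2|y-P_1|^2
\ge\frac{\delta(y)}C.
\end{equation}
Since $\delta(x)\le\delta(y)+Cr_1(x)$, the claim follows.
\end{proof}

We also use the classical local gradient estimate for elliptic systems; see
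\cite{adn} or \cite[Chapter 5]{gm}. It involves only one smooth boundary, and so
has nothing to do with the gap.

\begin{lemma}\label{lem_classical}
There is a universal $s_0>0$ with the following property. Let $O$ be $\Omega$,
$\R^d\setminus\overline D_1$ or $\R^d\setminus\overline D_2$, let $z\in O$ and
$0<s\le s_0$, and put $G=O\cap B_s(z)$. If $v\in H^1(G;\R^d)$ solves $\LL v=0$
in $G$ and $v=b$ on $\partial O\cap B_s(z)$, where $b\in C^2(\overline G;\R^d)$,
then
\[
|\nabla v(z)|\le C\Big(s^{-d/2}\|\nabla v\|_{L^2(G)}+\|b\|_{C^2(\overline G)}\Big).
\]
\end{lemma}

If $\dist(z,\partial O)\ge s/4$, this is the scaled interior estimate. Otherwise
it is the scaled boundary estimate for $v-b$ in the ball of radius $3s/4$ about
the nearest boundary point.

\subsection{Proof of Proposition \ref{prop_dir}}

In this proof $\|\cdot\|_2$ is the norm of $L^2(\tOm)$.

\medskip
\noindent{\bf STEP 1.} An extension of the data and a Hardy inequality.

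Extend $f$ as in \eqref{ext}, and set
\[
g:=f+\eta\big(\xi_2+\theta(\xi_1-\xi_2)\big),\qquad
\theta:=\frac{r_2}{r_1+r_2},\qquad\eta:=\min\Big\{1,\frac{r_0}{\kappa_1}\Big\}.
\]
Then $g$ is Lipschitz, $g=\xi_i$ in $D_i$, and $g=f$ on $\partial\Omega$. So
$w:=v-g$ belongs to $H^1_0(\tOm;\R^d)$. By Lemma \ref{lem_geo}(ii),
$|\nabla\theta|\le1/(r_1+r_2)\le C/\delta$. Also
$|\xi_1-\xi_2|\le|\xi_1(0)-\xi_2(0)|+M\sqrt\delta$ and $M\le Cm$. Hence
\begin{equation}\label{g}
|\nabla g|\le Cm\quad\text{a.e. in }\Omega.
\end{equation}

Next, we have
\begin{equation}\label{hardy}
\|\zeta/\delta\|_2\le C\|\nabla\zeta\|_2,\qquad\forall~\zeta\in H^1_0(\tOm;\R^d).
\end{equation}
Indeed, by Lemma \ref{lem_geo}(i), $\zeta$ vanishes at the ends of almost every
vertical segment of $N$. The one-dimensional Poincar\'e inequality gives
$\int_N|\zeta|^2/h^2\le4\int_N|\partial_{x_d}\zeta|^2$, and $h\le C\delta$. On
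$\tOm\setminus N$ we use $\delta\ge R^2$ and the Poincar\'e inequality in
$H^1_0(\Omega)$.

\medskip
\noindent{\bf STEP 2.} There is a universal $\tau>0$ such that, for every
positive Lipschitz function $\omega$ on $\overline\Omega$ with
$|\nabla\omega|\le\tau\omega/\delta$,
\begin{equation}\label{weighted}
\|\omega\nabla v\|_2\le C\|\omega\nabla g\|_2.
\end{equation}

Put $T:=\|w\otimes\nabla\omega\|_2$. We have $Q(v,\omega^2w)=0$ and
$\nabla(\omega^2w)=\omega^2\nabla v-\omega^2\nabla g+2\omega\,w\otimes\nabla\omega$.
So \eqref{coercive} and the Cauchy--Schwarz inequality give
\begin{equation}\label{cacc}
\|\omega\nabla v\|_2\le C\big(\|\omega\nabla g\|_2+T\big).
\end{equation}
By \eqref{hardy} with $\zeta=\omega w$, and then \eqref{cacc},
\[
T\le\tau\|\omega w/\delta\|_2
\le C\tau\big(\|\omega\nabla v\|_2+\|\omega\nabla g\|_2+T\big)
\le C_1\tau\big(\|\omega\nabla g\|_2+T\big),
\]
where $C_1$ is universal and independent of $\tau$. Take $\tau=1/(2C_1)$. Then
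$T\le\|\omega\nabla g\|_2$, and \eqref{cacc} becomes \eqref{weighted}.

\medskip
\noindent{\bf STEP 3.} Choice of the weight.

Fix $z\in\tOm$, write $\ell:=\sqrt\delta$, and set
\[
\rho(x):=\frac{|x-z|}{\ell(x)\ell(z)},\qquad\omega:=e^{-\tau\rho}.
\]
Let $x^*:=(x,\sqrt\epsilon)/\delta(x)$ be the image of
$(x,\sqrt\epsilon)\in\R^{d+1}$ under inversion in the unit sphere. Expanding the
square shows that $|x^*-y^*|=|x-y|/(\ell(x)\ell(y))$. Thus $\rho(x)=|x^*-z^*|$,
and the triangle inequality yields $|\nabla\rho|\le1/\delta$. So \eqref{weighted}
holds for this $\omega$.

For $x\in\Omega$ we have $|\ell(x)-\ell(z)|\le|x-z|=\rho(x)\ell(x)\ell(z)$.
Dividing by $\ell(x)$ or by $\ell(z)$, and using $\ell\le C$, we find that both
$\ell(z)/\ell(x)$ and $\ell(x)/\ell(z)$ are at most $C(1+\rho(x))$. Consequently,
\[
m(x)\le C(1+\rho(x))^2m(z),\qquad
1+\frac{|x-z|}{\delta(z)}=1+\rho(x)\frac{\ell(x)}{\ell(z)}\le C(1+\rho(x))^2.
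\]
Since $(1+\rho)^4e^{-2\tau\rho}\le C(1+\rho)^{-2(d+1)}$, it follows from
\eqref{weighted} and \eqref{g} that
\begin{equation}\label{local}
\int_{\tOm}\omega^2|\nabla v|^2dx
\le Cm(z)^2\int_{\R^d}\Big(1+\frac{|x-z|}{\delta(z)}\Big)^{-d-1}dx
\le Cm(z)^2\delta(z)^d.
\end{equation}

\medskip
\noindent{\bf STEP 4.} The pointwise bound.

Let $s=c\,\delta(z)$, with a universal $c\in(0,c_0/2]$ so small that
$s\le\min\{s_0,\ell(z)/2\}$. In $B_s(z)$ we have $\ell\ge\ell(z)/2$, hence
$\rho\le2c$ and $\omega\ge1/C$. By Lemma \ref{lem_geo}(ii), $B_s(z)$ meets at
most one of $\partial\Omega$, $\overline D_1$, $\overline D_2$. So Lemma
\ref{lem_classical} applies, with $b$ equal to $f$, $\xi_1$ or $\xi_2$, and
\eqref{local} gives
\[
|\nabla v(z)|\le C\big(\delta(z)^{-d/2}\|\omega\nabla v\|_2+M\big)\le Cm(z).
\]
This proves Proposition \ref{prop_dir}.\qed

\section{Estimates of $\|\psi_i\|$ and $|a|$}\label{sec4}

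We now prove Proposition \ref{prop_key}.

\begin{proof}[Proof of \eqref{key1} and \eqref{key2}]
With $\varphi$ extended as in \eqref{ext}, we have $u-\varphi\in\mathcal A_0$. So
$Q(u,u)=Q(u,\varphi)$ by \eqref{weak}, and $\|\nabla u\|_{L^2(\Omega)}\le C$ by
\eqref{coercive}. The Poincar\'e inequality for $u-\varphi$ then gives
$\|u\|_{H^1(\Omega)}\le C$. By \eqref{balls}, $u$ equals the affine map $\psi_i$
on a ball of radius $R$ in $\Omega$. Hence $\nabla\psi_i$ and the value of
$\psi_i$ at the center of this ball are bounded, which proves \eqref{key1}.

Apply Proposition \ref{prop_dir} to \eqref{v1}, where $M=|a|$, and to \eqref{v0},
where $\xi_1(0)=\xi_2(0)$ and $M\le C$. Since $\delta^{-1/2}\le C/\delta$, this
gives \eqref{key2}.
\end{proof}

\begin{proof}[Proof of \eqref{key3}]
Let $d=3$. Since $v_1\in\mathcal A_0$, equation \eqref{weak} gives $Q(u,v_1)=0$,
that is,
\begin{equation}\label{orth}
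Q(v_1,v_1)=-Q(v_0,v_1).
\end{equation}
The right side is at most linear in $|a|$. Indeed, $\nabla v_1=0$ in
$D_1\cup D_2$, so by \eqref{key2}, Lemma \ref{lem_geo}(i) and $h\le C\delta$,
\[
|Q(v_0,v_1)|\le C|a|\int_{\tOm}\frac{dx}{\delta^{3/2}}
\le C|a|\bigg(1+\int_{|x'|<R}\frac{dx'}{\sqrt{h(x')}}\bigg)\le C|a|,
\]
because $h(x')\ge|x'|^2/R$ and $1/|x'|$ is locally integrable in $\R^2$.

The left side is quadratic. By Lemma \ref{lem_geo}(i), for almost every
$|x'|<R$ we have $a=\int_{-h(x')}^{h(x')}\partial_{x_3}v_1\,dx_3$. By
\eqref{coercive} and the Cauchy--Schwarz inequality,
\[
\frac{Q(v_1,v_1)}{\delta_0}\ge\int_N|\partial_{x_3}v_1|^2dx
\ge|a|^2\int_{|x'|<R}\frac{dx'}{2h(x')}
=\frac{\pi R}2|a|^2\ln\Big(1+\frac{2R}\epsilon\Big)
\ge\frac{|a|^2|\ln\epsilon|}C.
\]
Thus \eqref{orth} yields $|a|^2|\ln\epsilon|\le C|a|$, which is \eqref{key3}.
\end{proof}

The proof of Theorem \ref{thm1} is complete.

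\section{The proof of Theorem \ref{thm2}}\label{sec5}

Estimates \eqref{key1} and \eqref{key2} were proved for every $d\ge3$. The first
bounds $\nabla u$ in $D_1\cup D_2$ and gives $|a|\le C$. The second then gives
\[
|\nabla u|\le\frac C\delta\le\frac C{\epsilon+r^2}\le\frac C\epsilon
\qquad\text{in }\tOm.
\]
This proves Theorem \ref{thm2}.\qed

\begin{remark}\label{rem_convex}
The interior balls in \eqref{balls} exist for any inclusions with bounded $C^2$
norms. For connected inclusions, convexity was therefore used only to obtain
$|y-\tilde y|\ge\delta(y)/C$ in \eqref{sep}. Suppose instead that, in a
neighborhood of the origin of universal size, $D_1$ and $D_2$ are given by
$x_d>\frac\epsilon2+h_1(x')$ and $x_d<-\frac\epsilon2+h_2(x')$, where $h_i$ and
$\nabla h_i$ vanish at $0'$ and $h_1-h_2\ge\kappa_0|x'|^2$. Suppose also that
$|y-\tilde y|\ge1/C$ for $y\in\overline D_1$ and $\tilde y\in\overline D_2$ not
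both in this neighborhood. Inside it, write $y_d=\frac\epsilon2+h_1(y')+t$ with
$t\ge0$. Since $\tilde y_d\le-\frac\epsilon2+h_2(y')+C|y'-\tilde y'|$, we get
$C|y-\tilde y|\ge\epsilon+\kappa_0|y'|^2+t\ge\delta(y)/C$. So both theorems hold
under this weaker assumption.
\end{remark}

\end{document}
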